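\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newtheorem{Construction}{Construction}
\newtheorem{Proposition}{Proposition}
\newcommand{\F}{\mathbf{F}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bcan}{\beta_{\mathrm{can}}}

\begin{document}

\title{The Symbol Extension Needed by Minimum Storage Regenerating Codes with $d<2k-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear minimum storage regenerating (MSR) code cannot repair its $k$ systematic nodes exactly from $d<2k-3$ helpers if each helper sends a single symbol. We ask how many symbols $\beta$ per helper are needed in this range. Write $d=2k-1-c$. For fixed $c\ge 3$, the known constructions have $\beta$ at least linear in $k$, and the known lower bound is $\beta\ge 2$. Using invariant subspaces indexed by an affine plane, we show that $\beta=c+1$ suffices when $c$ is a prime power and $k$ is large. We prove that this value is exactly optimal if all helpers use the same repair matrix, and that every linear code needs $\beta\ge c$. For all integers $c\to\infty$ with $c=o(k^{1/3})$, the least $\beta$ is $(1+o(1))c$. The method also lowers the best known node size of MSR codes with optimal repair of all nodes, by an unbounded factor for suitable parameters.
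\end{abstract}

\begin{IEEEkeywords}
Affine plane, distributed storage, invariant subspace, MSR code, sub-packetization, symbol extension.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{arge} storage systems spread each file over many unreliable nodes and protect it with an erasure code. Since nodes fail routinely, the traffic needed to replace one of them is a major operating cost. \emph{Minimum storage regenerating} (MSR) codes \cite{Dimakis} make this traffic as small as possible at no cost in storage.

An $(n,k,d)$ MSR code stores a file of $k\alpha$ symbols on $n$ nodes of $\alpha$ symbols each. The first $k$ nodes, which are called \emph{systematic}, hold the file uncoded. The code meets two demands:
\begin{itemize}
\item[(a)] Reconstruction: every set of $k$ nodes determines the file. This is the \emph{MDS property}.
\item[(b)] Repair: the content of a failed node can be recovered exactly from any $d$ other nodes, each sending $\beta$ symbols, where
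\begin{equation}\label{cutset}
\alpha=r\beta,\qquad r=d-k+1 .
\end{equation}
\end{itemize}
The number $\beta$ is the \emph{symbol extension} and $\alpha$ is the \emph{sub-packetization}. Finding their least possible values is a long-standing open problem \cite{survey,LWHY}.

For $d\ge 2k-2$ the product-matrix codes \cite{PM} attain $\beta=1$; see also \cite{SRKR,Suh}. In 2010, Shah \emph{et al.} \cite{SRKR} proved that linear codes with $\beta=1$ do not exist for $d<2k-3$, and it was shown that \eqref{cutset} can always be approached as $\beta\to\infty$ \cite{CJMRS}. This left open how large $\beta$ must be once $d$ drops below $2k-3$. We measure the drop by
\begin{equation}\label{defc}
c=k-r=2k-1-d ,
\end{equation}
so that the result of \cite{SRKR} concerns $c\ge 3$.

For $3\le c\le r$, the best known codes have $\beta=r$ when $d=n-1$ and only systematic nodes are repaired optimally \cite{CHLM,Long}. The symmetric-algebra codes of Duursma and Wang \cite{DW}, whose existence in this range was recently proved in \cite{WMLZLL}, repair all nodes for every $n$ with $\beta=2r-1$. In the other direction, the bounds of \cite{Access,GTC,AG} are designed for $k\gg r$ and do not improve on $\beta\ge 2$ here. Thus, even for $c=3$, the least $\beta$ was only known to lie between $2$ and a number linear in $k$.

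Two repair models are in use: one requires (b) for the systematic nodes, and the other for all nodes. As in \cite{Long,LTP,AG}, an MSR code in this paper is only required to satisfy (b) for its systematic nodes. We call it an \emph{all-node} MSR code if (b) holds for every node. Encoding and repair are linear throughout. A code is \emph{canonical} if the matrix applied by a helper depends only on the failed node.

Our starting point is the invariant subspace technique of Li, Tang and Parampalli \cite{LTP}, which builds on the long MDS code of Wang, Tamo and Bruck \cite{Long}. In \cite{LTP}, the space $\F^\alpha$ is cut into planes, a repair subspace takes one line from each plane, and the coding matrices are specified plane by plane. There, and in \cite{Long}, all pieces of one decomposition are shared by the same group of nodes. We let different pieces be shared by different groups. The coding matrices then move vectors between pieces, and the repair requirement reduces to a covering condition that affine planes satisfy.

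Given $n$, $r\ge2$ and $c\ge1$, let $\bmin$ be the least symbol extension of an $(n,k,d)$ MSR code over any finite field. Let $\bcan\ge\bmin$ be the same quantity for canonical codes. Our main contribution is the following.

\begin{Theorem}\label{main}
For every $n\ge d+1$:
\begin{enumerate}
\item[(i)] If $c\le r$, then $\bcan\le 32c$.
\item[(ii)] If $c\ge 3$ and $r\ge 10c^8$, then $\bmin\ge c$ and $\bcan\ge c+1$. If $c$ is also a prime power, then
\[
\bcan=c+1,\qquad \bmin\in\{c,c+1\}.
\]
\item[(iii)] If $c\to\infty$ and $c=o(r^{1/3})$, then both $\bmin$ and $\bcan$ equal $(1+o(1))c$.
\end{enumerate}
\end{Theorem}

So the node size does not jump from $r$ to $r^2$ below $d=2k-3$. Each further unit of $c$ costs about one more symbol per helper. The upper bounds come from two new codes $\mathcal{C}_1$ and $\mathcal{C}_2$. A third code $\mathcal{C}_3$ repairs all nodes, and it improves the sub-packetization $r^{\lceil n/(r+1)\rceil}$ of \cite{LWHY} by a factor of order $r/c$ when $n\equiv c-1\pmod{r+1}$ and $2\le c\ll r$. Table~\ref{compare} lists the parameters. All three codes are obtained over sufficiently large fields.

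\begin{table*}[t]
\centering
\caption{New and known MSR codes, where $r=d-k+1$. In the last two rows, $n=t(r+1)+r+c$ with $t\ge0$ and $2\le c\le r$, and $\beta_0$ is the symbol extension of $\mathcal{C}_1$ or $\mathcal{C}_2$ for this $r$ and $c$.}\label{compare}
\begin{tabular}{|l|l|c|c|}
\hline
Code & Parameters & Nodes repaired & $\alpha$\\
\hline
Product-matrix \cite{PM} & $k\le r+1$ & all & $r$\\
Long MDS \cite{Long} & $r+2\le k\le 2r+2$, $d=n-1$ & systematic & $r^2$\\
Symmetric algebra \cite{DW,WMLZLL} & $r+2\le k\le 2r+1$ & all & $r(2r-1)$\\
New code $\mathcal{C}_1$ & $k=r+c>(c^2-1)^2$, $c$ a prime power & systematic & $(c+1)r$\\
New code $\mathcal{C}_2$ & $k=r+c$, $c$ a prime power, $c\mid r$, $r\le c^2$ & systematic & $cr$\\
New code $\mathcal{C}_2$ & $k=r+c$, $c\to\infty$, $c=o(r)$ & systematic & $(1+o(1))cr$\\
\hline
Li \emph{et al.} \cite{LWHY} & $k\le n-r$ & all & $r^{t+2}$\\
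New code $\mathcal{C}_3$ & $k\le n-r$ & all & $\beta_0r^{t+1}$\\
\hline
\end{tabular}
\end{table*}

Section II translates the problem into one about invariant subspaces. Section III gives a generic construction, recovers known repair subspaces from it, and derives the three new codes. Section IV gives the lower bounds, and Section V lists what remains open. The longer proofs are collected in the Appendix.

\section{Preliminaries}

Let $\F$ be a finite field, $[m]=\{1,\ldots,m\}$, and $V=\F^\alpha$ the space of row vectors. For a matrix $S$, $\spn(S)$ is its row space.

Systematic node $i$ stores a column vector $f_i$ of length $\alpha$. Parity node $k+p$ stores
\[
f_{k+p}=A_{p,1}f_1+\cdots+A_{p,k}f_k,\qquad p\in[n-k],
\]
where the $A_{p,i}$ are $\alpha\times\alpha$ \emph{coding matrices}. The MDS property is equivalent to
\begin{itemize}
\item[R1.] Every square block submatrix of $(A_{p,i})$ is invertible.
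\end{itemize}
When node $j$ fails, each helper multiplies its content by a $\beta\times\alpha$ \emph{repair matrix}. In general this matrix may depend on $j$, on the helper and on the helper set. In a canonical code it is a single matrix $S_j$.

\subsection{Invariant subspaces}

Subspaces $H_1,\ldots,H_N$ of $V$, each of dimension $\beta=\alpha/r$, form an \emph{$(\alpha,r)$-family of size $N$} if there are $\alpha\times\alpha$ matrices $\Phi_{j,p}$, $j\in[N]$, $p\in[r]$, such that
\begin{itemize}
\item[R2.] $H_i\Phi_{j,p}\subseteq H_i$ for all $i\ne j$ and all $p$;
\item[R3.] $H_j\Phi_{j,1}\oplus\cdots\oplus H_j\Phi_{j,r}=V$ for all $j$.
\end{itemize}
This is the notion used in \cite{Access,GTC,AG}, except that we do not ask the $\Phi_{j,p}$ to be invertible. Every subset of a family is a family. The next lemma relates families and codes.

\begin{Lemma}\label{equiv}
\begin{enumerate}
\item[(i)] An $(n,k,d)$ MSR code with sub-packetization $\alpha$ gives an $(\alpha,r)$-family of size $k-1$. If it is canonical, it gives one of size $k$.
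\item[(ii)] Let $n\ge k+r$, $d=k+r-1$ and $|\F|>n(n+1)2^n\alpha$. An $(\alpha,r)$-family of size $k$ over $\F$ gives a canonical $(n,k,d)$ MSR code with sub-packetization $\alpha$. One of size $n$ gives a canonical all-node $(n,k,d)$ MSR code with sub-packetization $\alpha$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Remark}
Part (i) is due to Tamo, Wang and Bruck \cite{Access}. Part (ii) is the usual argument with generic coefficients, as in \cite{Zigzag,GFV}. We include both proofs for completeness.
\end{Remark}

\subsection{Products of families}

Giving each group of nodes its own digit of the coordinate index, as in \cite{Long,LTP}, amounts to the following operation.

\begin{Lemma}\label{product}
An $(\alpha,r)$-family of size $N$ and an $(\alpha',r)$-family of size $N'$ over $\F$ give an $(\alpha\alpha',r)$-family of size $N+N'$.
\end{Lemma}
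\begin{IEEEproof}
In $V\otimes V'$, take the subspaces $H_j\otimes V'$ with the matrices $\Phi_{j,p}\otimes I$, and the subspaces $V\otimes H'_j$ with the matrices $I\otimes\Phi'_{j,p}$. A matrix of one kind preserves every subspace of the other kind. The remaining cases of R2 and R3 are inherited from the factors.
\end{IEEEproof}

\section{Generic construction of codes from set systems}

In this section we build families of size $k=r+c$ in dimension $\alpha=r\beta$, over an arbitrary field.

\textbf{Generic Construction:} Let $\mathcal{B}$ be a list of $c\beta$ subsets of $[k]$, called \emph{blocks}. Assume that every block has at least two nodes and that node $i$ lies in $d_i\le\beta$ blocks.
\begin{enumerate}
\item For each block $B$, take a space $V_B$ of dimension $|B|-1$, spanned by vectors $v_{i,B}$, $i\in B$, whose only linear relation is
\begin{equation}\label{blockrel}
\sum_{i\in B}v_{i,B}=0 .
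\end{equation}
\item For each node $i$, take a \emph{private space} $U_i$ of dimension $\beta-d_i$.
\item Put
\[
V=\bigoplus_{B\in\mathcal{B}}V_B\oplus\bigoplus_{i\in[k]}U_i,\qquad
H_i=U_i\oplus\bigoplus_{B\ni i}\F v_{i,B}.
\]
\end{enumerate}
Then $\dim H_i=\beta$ and $\dim V=k\beta-c\beta=r\beta$.

For $T\subseteq[k]$, let $e(T)$ be the number of blocks contained in $T$. For a collection $\mathcal{I}$ of blocks, let $T_{\mathcal{I}}$ be their union.

\begin{Proposition}\label{hall}
Suppose that, for every node $j$ and every nonempty collection $\mathcal{I}$ of blocks containing $j$,
\begin{equation}\label{cover}
\beta(|T_{\mathcal{I}}|-1)-e(T_{\mathcal{I}})\ge (r-1)|\mathcal{I}| .
\end{equation}
Then $H_1,\ldots,H_k$ form an $(r\beta,r)$-family.
\end{Proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The idea is that, once node $j$ is set aside, the other vectors of a block $B\ni j$ are independent. Each $v_{i,B}$ may then be sent anywhere in $H_i$, so by \eqref{blockrel} the vector $v_{j,B}$ may be sent anywhere in $\sum_{i\in B\setminus\{j\}}H_i$. A block of about $r/\beta$ nodes therefore provides the $r$ directions that R3 requires.

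\subsection{Reinterpretation of known constructions}

Take $c=\beta=1$ and the single block $[r+1]$. Then \eqref{cover} holds with equality, and we get $r+1$ lines in general position in $\F^r$. We call this the \emph{basic family}.

By Lemma~\ref{product}, its $m$th power is an $(r^m,r)$-family of size $(r+1)m$. These are the repair subspaces of the long MDS code \cite{Long}. For $r=2$ they are the $3m$ subspaces that reappear in the framework of \cite{LTP}.

\subsection{New code $\mathcal{C}_1$}

For a prime power $q$, the affine plane of order $q$ has $q^2$ points and $q(q+1)$ lines. The lines fall into $q+1$ parallel classes, each line has $q$ points, and each point is on $q+1$ lines. The order of the plane is unrelated to the size of $\F$. In our first code, the nodes sit on points and the blocks are lines.

\begin{Construction}\label{con1}
Let $c$ be a prime power and $\beta=c+1$. Place the $k=r+c$ nodes on the points of the affine plane of order $c$, with $\lfloor k/c^2\rfloor$ or $\lceil k/c^2\rceil$ nodes on each point. For each of the $c\beta$ lines, take the set of nodes on that line as a block. The code $\mathcal{C}_1$ is obtained from the Generic Construction and Lemma~\ref{equiv}(ii).
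\end{Construction}

\begin{Theorem}\label{thm1}
If
\begin{equation}\label{cond1}
(c^2-1)\lceil k/c^2\rceil<k ,
\end{equation}
then Construction~\ref{con1} satisfies \eqref{cover}. Hence, for every $n\ge d+1$, $\mathcal{C}_1$ is a canonical MSR code with $\beta=c+1$. Condition \eqref{cond1} holds whenever $c^2\mid k$ or $k>(c^2-1)^2$.
\end{Theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Example}
The first case excluded by \cite{SRKR} is $d=2k-4$, that is, $c=3$. For every $k\ge 65$, the code $\mathcal{C}_1$ has $\beta=4$, whereas the codes of \cite{CHLM,Long} have $\beta=k-3$.
\end{Example}

\subsection{New code $\mathcal{C}_2$}

Exchanging the roles of points and lines removes the need for $r$ to be much larger than $c$, and allows any integer $c$.

\begin{Construction}\label{con2}
Let $q$ be a prime power with $q\le\beta$ and $c\beta\le q^2$. From the $k=r+c$ nodes form $M=\lfloor k/q\rfloor$ disjoint groups of $q$ nodes. The remaining nodes lie in no block. Assign to each group a parallel class of the affine plane of order $q$, using no class more than $\lceil M/(q+1)\rceil$ times, and match the nodes of the group with the lines of the class. Choose $c\beta$ points. For each of them, take the set of nodes whose lines pass through it as a block. The code $\mathcal{C}_2$ is obtained from the Generic Construction and Lemma~\ref{equiv}(ii).
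\end{Construction}

\begin{Theorem}\label{thm2}
Let $m=M-\lceil M/(q+1)\rceil$. If $\beta m\ge r$, then Construction~\ref{con2} satisfies \eqref{cover}, and $\mathcal{C}_2$ is a canonical MSR code for every $n\ge d+1$. In particular, one can take
\begin{enumerate}
\item[(i)] $\beta=c$, if $c$ is a prime power, $c\mid r$ and $r\le c^2$;
\item[(ii)] $\beta<8c$, if $r\ge 32c$;
\item[(iii)] $\beta=(1+o(1))c$, if $c\to\infty$ and $c=o(r)$.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Example}\label{ex2}
Let $r=4$ and $c=q=\beta=2$. The blocks are $\{1,3,5\}$, $\{1,4,6\}$, $\{2,3,6\}$ and $\{2,4,5\}$. In the standard basis of $\F^8$,
\begin{align*}
H_1&=\langle e_1,e_3\rangle, & H_2&=\langle e_5,e_7\rangle,\\
H_3&=\langle e_2,e_6\rangle, & H_4&=\langle e_4,e_8\rangle,\\
H_5&=\langle e_1+e_2,e_7+e_8\rangle, & H_6&=\langle e_3+e_4,e_5+e_6\rangle .
\end{align*}
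Matrices preserving $H_2,\ldots,H_6$ can send the pair $(e_1,e_3)$ to each of $(e_2,e_4)$, $(e_6,e_8)$ and $(e_7+e_8,e_5+e_6)$. These four pairs form a basis of $\F^8$, which is R3 for node~$1$.
\end{Example}

\subsection{New code $\mathcal{C}_3$}

Products with the basic family give codes of arbitrarily high rate that repair every node.

\begin{Construction}\label{con3}
Let $t\ge0$ and $n=t(r+1)+r+c$. Take an $(r\beta_0,r)$-family of size $r+c$ from Theorem~\ref{thm1} or~\ref{thm2}, and form its product with $t$ copies of the basic family. The code $\mathcal{C}_3$ is obtained from the all-node part of Lemma~\ref{equiv}(ii).
\end{Construction}

\begin{Theorem}\label{thm3}
For every $1\le k\le n-r$, $\mathcal{C}_3$ is an all-node $(n,k,k+r-1)$ MSR code with $\alpha=\beta_0r^{t+1}$.
\end{Theorem}
\begin{IEEEproof}
By Lemma~\ref{product}, the product is a $(\beta_0r^{t+1},r)$-family of size $n$.
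\end{IEEEproof}

\begin{Example}
Example~\ref{ex2} with $t=2$ gives an all-node $(16,12,15)$ code with $\alpha=128$. The values in \cite{LWHY} and \cite{WMLZLL} are $256$ and $220$. Likewise, $r=6$, $c=\beta_0=3$ and $t=2$ give an all-node $(23,17,22)$ code with $\alpha=648$, against $1296$ and $816$.
\end{Example}

\begin{Remark}
The codes of \cite{LWHY} have much smaller guaranteed field sizes than $\mathcal{C}_3$. Those of \cite{PM,WMLZLL} can have smaller $\alpha$ when $k/r$ is small. Block designs have been used before to build regenerating codes away from the MSR point \cite{Layered}. There they determine where symbols are stored, while here they determine the linear relations among repair subspaces.
\end{Remark}

\section{Lower bounds}

We now bound the size of an arbitrary $(r\beta,r)$-family $H_1,\ldots,H_N$. Instead of $V$, whose dimension grows with $r$, we study the space of linear relations among the $H_i$.

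\subsection{Relations among repair subspaces}

For $T\subseteq[N]$, put
\[
R_T=\Big\{(x_i)_{i\in T}: x_i\in H_i,\ \sum_{i\in T}x_i=0\Big\}
\]
and $\nu(T)=\dim R_T$. Counting dimensions gives
\begin{equation}\label{nulow}
\nu(T)\ge(|T|-r)\beta .
\end{equation}
For $i\in T$, let $E_i^T\subseteq R_T^*$ be the space of functionals that depend only on $x_i$. Its dimension is that of the projection of $R_T$ to $H_i$, and so is at most $\beta$.

For $j\in T$, we regard $R_{T\setminus\{j\}}$ as the subspace $(E_j^T)^\perp$ of $R_T$. Its dual is then $R_T^*/E_j^T$, and
\begin{equation}\label{contract}
\begin{split}
E_i^{T\setminus\{j\}}&=(E_i^T+E_j^T)/E_j^T,\\
\nu(T)-\nu(T\setminus\{j\})&=\dim E_j^T .
\end{split}
\end{equation}

Let $w(T)=\sum_{i\in T}\dim E_i^T-\nu(T)$. This is the dimension of the subspace of $V$ spanned by all components of all relations in $R_T$. Hence $0\le w(T)\le r\beta$, and by \eqref{contract},
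\begin{equation}\label{wdrop}
w(T)-w(T\setminus\{j\})=\sum_{i\in T\setminus\{j\}}\dim(E_i^T\cap E_j^T).
\end{equation}

The key fact is that R2 and R3 force many of these intersections to be nonzero.

\begin{Lemma}\label{key}
Let $j\in T$ and let $G$ be a subspace of $E_j^T$. The number of $i\in T\setminus\{j\}$ with $E_i^T\cap E_j^T\not\subseteq G$ is at least
\[
\frac{r-\beta\nu(T)}{\beta}\,\big(\dim E_j^T-\dim G\big).
\]
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Bounds on the size of a family}

Deleting the nodes one at a time and applying Lemma~\ref{key} yields the first bound.

\begin{Theorem}\label{lb1}
Every $T\subseteq[N]$ satisfies
\begin{equation}\label{quad}
\big(r-\beta\nu(T)\big)\nu(T)\le r\beta^2 .
\end{equation}
Consequently, if $N\ge r+c$ for an integer $c\ge1$, then
\begin{equation}\label{approx}
c-\beta<\frac{\beta^2(c+1)^2}{r}.
\end{equation}
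\end{Theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For fixed $\beta$ and large $r$, this gives $N\le r+\beta$. The next theorem rules out equality. Its last step is in the spirit of Deza's theorem \cite{Deza} on large set systems with constant intersection size.

\begin{Theorem}\label{lb2}
If $\beta\ge2$ and $r\ge10\beta^8$, then $N\le r+\beta-1$.
\end{Theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Remark}
By Theorem~\ref{thm1}, this bound is attained whenever $\beta-1$ is a prime power. Some lower bound on $r$ is needed, since Theorem~\ref{thm2}(i) gives $N=r+\beta$ at $r=\beta^2$ for prime powers $\beta$.
\end{Remark}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
(i) If $r\ge32c$, apply Theorem~\ref{thm2}(ii). Otherwise, apply Lemma~\ref{equiv}(ii) to $r+c$ members of the square of the basic family, which has $\beta=r<32c$.

(ii) A family with $\beta=1$ and $N\ge r+2$ has a subset with $\nu(T)=2$, by \eqref{nulow} and \eqref{contract}. Then \eqref{quad} forces $r\le4$. Together with Theorem~\ref{lb2}, this shows that a family of size $r+c'$ with $2\le c'\le c$ has $\beta\ge c'+1$. By Lemma~\ref{equiv}(i), we may take $c'=c-1$ for any code and $c'=c$ for a canonical code. The upper bound for prime powers is Theorem~\ref{thm1}.

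(iii) The upper bound is Theorem~\ref{thm2}(iii). If a code has $\beta\le c$, then Lemma~\ref{equiv}(i) and \eqref{approx}, with $c-1$ in place of $c$, give $\beta>c-1-c^4/r=(1-o(1))c$.
\end{IEEEproof}

\section{Concluding remarks}

We have shown that the symbol extension needed to repair systematic nodes from $d=2k-1-c$ helpers is governed by $c$ and not by $k$. For a prime power $c\ge3$ and large $k$, it is exactly $c+1$ for canonical codes, and $c$ or $c+1$ for general linear codes.

Several questions remain. We have not decided between the two values for general codes. We have not matched the upper bound $O(c)$ when $c$ is much larger than $r^{1/3}$. Our lower bounds also apply to all-node codes, but we do not know whether such codes with $d=2k-4$ can have bounded $\beta$. The conjecture $k\le(r+1)\log_r\alpha+O(1)$ of \cite{AG} is consistent with our codes and is not settled here. Finally, our subspace families exist over every field, and it would be useful to obtain the MDS property with explicit coefficients from a small one.

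\section*{Appendix}

\textbf{Proof of Lemma~\ref{equiv}}:
(i) Repair node $j$ from the other $k-1$ systematic nodes and the first $r$ parity nodes. Let $S_{j,p}$ be the repair matrix of node $k+p$, and let $S'_{j,i}$ be that of systematic node $i$. There are matrices $C_p$ and $D_i$ such that, for every file,
\[
f_j=\sum_{p=1}^rC_pS_{j,p}f_{k+p}+\sum_{i\ne j}D_iS'_{j,i}f_i .
\]
Let $C=(C_1\ \cdots\ C_r)$, and let $W_i$ have block rows $S_{j,p}A_{p,i}$, $p\in[r]$. Both are $\alpha\times\alpha$ matrices.

Comparing coefficients of $f_j$ gives $CW_j=I$. So $C$ and $W_j$ are invertible, and every $S_{j,p}$ has rank $\beta$. For $i\ne j$ we get $CW_i=-D_iS'_{j,i}$, so $W_i$ has rank at most $\beta$. Each of its block rows has rank $\beta$ by R1. Hence
\begin{align}
\bigoplus_{p=1}^r\spn(S_{j,p}A_{p,j})&=V,\label{a1}\\
\spn(S_{j,p}A_{p,i})&=\spn(S_{j,1}A_{1,i}),\quad i\ne j.\label{a2}
\end{align}

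For a canonical code, these are R3 and R2 for $H_j=\spn(S_j)$ and $\Phi_{j,p}=A_{p,j}A_{1,j}^{-1}$.

For a general code and $j<k$, put $H_j=\spn(S_{j,p}A_{p,k})$, which does not depend on $p$ by \eqref{a2}. Put also $\Phi_{j,p}=A_{p,k}^{-1}A_{p,j}A_{1,j}^{-1}A_{1,k}$. Then, for $i,j<k$,
\[
H_i\Phi_{j,p}=\spn(S_{i,p}A_{p,j})A_{1,j}^{-1}A_{1,k}.
\]
For $i\ne j$ this equals $H_i$ by \eqref{a2}. For $i=j$, R3 follows from \eqref{a1}.

(ii) Let the rows of $S_j$ be a basis of $H_j$. For $p\in[n-k]$ and each member $i$ of the family, put
\[
A_{p,i}=\lambda_{p,i,0}I+\sum_{s=1}^r\lambda_{p,i,s}\Phi_{i,s},
\]
where the $\lambda$'s are indeterminates. By R2, for $i\ne j$ we have $S_jA_{p,i}=A^{(j)}_{p,i}S_j$ for a unique $\beta\times\beta$ matrix $A^{(j)}_{p,i}$, whose entries are linear in the $\lambda$'s. Consider two kinds of square matrices, where $P\subseteq[n-k]$ and $J$ is a set of members:
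\begin{itemize}
\item[(A)] $(A_{p,i})_{p\in P,\,i\in J}$, where $|P|=|J|$;
\item[(B)] the matrix with block rows $\big(S_jA_{p,j},\,(A^{(j)}_{p,i})_{i\in J}\big)$, $p\in P$, where $j\notin J$ and $|P|=r+|J|$.
\end{itemize}
Each determinant is a nonzero polynomial. Indeed, (A) can be specialized to the identity. In (B), let $A_{p,j}$ be $\Phi_{j,1},\ldots,\Phi_{j,r}$ in $r$ of the block rows. Match the other block rows with $J$, let $A_{p,i}=I$ for matched pairs, and set all other blocks to zero. The result is block diagonal and is invertible by R3.

For a family of size $k$, use the $A_{p,i}$ as coding matrices. Invertibility of the matrices (A) is R1. To repair node $j$, let $P$ index the parity helpers, and let $J$ be the set of systematic nodes other than $j$ that are not helpers. Then $|P|=r+|J|$. After the data of the systematic helpers are subtracted, the newcomer knows
\begin{equation}\label{a3}
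S_jA_{p,j}f_j+\sum_{i\in J}A^{(j)}_{p,i}S_jf_i,\qquad p\in P .
\end{equation}
This determines $f_j$ if (B) is invertible.

For a family of size $n$, define the code by the parity checks $\sum_{i=1}^nA_{p,i}f_i=0$, $p\in P=[n-k]$. It is MDS if the matrices (A) with this $P$ are invertible. To repair any node $j$, let $J$ be the set of the $n-1-d=|P|-r$ other nodes that are not helpers. Multiplying the parity checks by $S_j$ again reveals \eqref{a3}.

In either case we need at most $(n+1)2^n$ determinants, each of degree at most $n\alpha$. Their product is a nonzero polynomial of degree less than $|\F|$, so it is nonzero at some point over $\F$.
\hfill$\blacksquare$

\textbf{Proof of Proposition~\ref{hall}}:
Any proper subset of the vectors $v_{i,B}$ of a block is independent. Therefore
\[
\dim\sum_{i\in T}H_i=\beta|T|-e(T),\qquad T\subseteq[k].
\]
Fix $j$. For each block $B\ni j$, list the subspace $(\sum_{i\in B}H_i)/H_j$ of $V/H_j$ exactly $r-1$ times. By \eqref{cover}, any $s$ entries of this list span a space of dimension at least $s$. Rado's theorem \cite{Rado} states that, under this condition, one can pick a vector from each entry so that the picked vectors are linearly independent. So there are vectors
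\[
y_{B,p}=\sum_{i\in B\setminus\{j\}}y_{B,p,i},\qquad y_{B,p,i}\in H_i,
\]
for $B\ni j$ and $2\le p\le r$, which are independent modulo $H_j$. Since $\dim V/H_j=(r-1)\beta$, we can complete them to a basis modulo $H_j$ by vectors $z_{l,p}$, where $l\in[\beta-d_j]$ and $2\le p\le r$.

Let $\Phi_{j,1}=I$. For $p\ge2$, define $\Phi_{j,p}$ on the summands of $V$ as follows.
\begin{itemize}
\item If $B\ni j$, send $v_{i,B}$ to $-y_{B,p,i}$ for each $i\in B\setminus\{j\}$. These vectors $v_{i,B}$ form a basis of $V_B$.
\item Send the $l$th basis vector of $U_j$ to $z_{l,p}$.
\item Send all other summands to zero.
\end{itemize}
For $i\ne j$, each generator of $H_i$ is mapped into $H_i$, so R2 holds. By \eqref{blockrel}, $v_{j,B}\Phi_{j,p}=y_{B,p}$. Thus $H_j\Phi_{j,p}$ is spanned by the vectors $y_{B,p}$ and $z_{l,p}$ with this $p$, and R3 holds.
\hfill$\blacksquare$

\textbf{Proof of Theorem~\ref{thm1}}:
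Let $u=\lceil k/c^2\rceil$. Condition \eqref{cond1} implies $k\ge c^2$, so every point carries a node and every block has at least two nodes. Every node lies in exactly $\beta=c+1$ blocks.

Let node $j$ sit on the point $x$, and let $\mathcal{I}$ consist of all but $t$ of the lines through $x$. The nodes outside $T_{\mathcal{I}}$ are those on the $t(c-1)$ points of the omitted lines other than $x$. Hence
\[
|T_{\mathcal{I}}|\ge k-t(c-1)u .
\]
Each of these points lies on $c$ lines that miss $x$, and each line has $c$ points. So at least $t(c-1)$ lines missing $x$ contain one of them. Counting the $t$ omitted lines as well, we get $e(T_{\mathcal{I}})\le c\beta-tc$. The left side of \eqref{cover} is therefore at least
\[
\beta(r-1)-t\big((c^2-1)u-c\big).
\]
By \eqref{cond1}, $(c^2-1)u-c\le k-1-c=r-1$. So this is at least $(\beta-t)(r-1)=|\mathcal{I}|(r-1)$.

Finally, \eqref{cond1} is clear if $c^2\mid k$. If $k>(c^2-1)^2$, it follows from $u\le(k+c^2-1)/c^2$.
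\hfill$\blacksquare$

\textbf{Proof of Theorem~\ref{thm2}}:
The hypothesis gives $m\ge1$, so $M\ge2$. Each block contains exactly one node of each group, and each node lies in at most $q\le\beta$ blocks.

Let $\mathcal{I}$ correspond to $s$ points on the line $L$ of node $j$. At least $m$ groups have a class not containing $L$. In each of them, the $s$ points lie on $s$ different lines. Hence $|T_{\mathcal{I}}|-1\ge sm$.

Now let a block be contained in $T_{\mathcal{I}}$. It contains $j$, because $j$ is the only node of its group in $T_{\mathcal{I}}$. So its point is on $L$. Its node in one of the $m$ groups above has a line that meets $L$ only once, and does so in one of the $s$ points. Thus the block belongs to $\mathcal{I}$, and $e(T_{\mathcal{I}})=s$. The left side of \eqref{cover} is therefore at least $s(\beta m-1)\ge s(r-1)$.

(i) Take $q=\beta=c$. Then $M=r/c+1\le q+1$ and $m=r/c$.

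For the other two parts, note that
\begin{equation}\label{mlow}
m\ge\frac{(M-1)q}{q+1}>\frac{r-2q}{q+1}.
\end{equation}

(ii) Let $q$ be the power of $2$ with $2c\le q<4c$, and let $\beta=2q$. Then $c\beta\le q^2$. Since $r>8q$ and $\beta/(q+1)\ge4/3$, \eqref{mlow} gives $\beta m\ge r$.

(iii) Fix $\eta>0$. For large $c$, the prime number theorem provides a prime $q$ between $(1+\eta)c$ and $(1+2\eta)c$. Take
\[
\beta=\left\lceil\frac{r(q+1)}{r-2q}\right\rceil=(1+o(1))q .
\]
Then $\beta\ge q$, $\beta m\ge r$ by \eqref{mlow}, and eventually $c\beta\le q^2$. Since $\eta$ is arbitrary, the claim follows.
\hfill$\blacksquare$

\textbf{Proof of Lemma~\ref{key}}:
Write $T'=T\setminus\{j\}$ and $E_i=E_i^T$. Let $\mathcal{L}$ be the span of $\Phi_{j,1},\ldots,\Phi_{j,r}$. By R3, $\dim\mathcal{L}=r$ and the map
\begin{equation}\label{iso}
H_j\otimes\mathcal{L}\to V,\qquad y\otimes\Phi\mapsto y\Phi
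\end{equation}
is bijective.

We first find a large subspace of $\mathcal{L}$ that kills all relations avoiding $j$. The spaces $E_i^{T'}$ span $R_{T'}^*$. So $R_{T'}^*$ has a basis of functionals $x\mapsto\varphi_l(x_{i_l})$, $l\in[\nu(T')]$, with $i_l\in T'$ and $\varphi_l\in H_{i_l}^*$. By R2 we may define
\[
K=\{\Phi\in\mathcal{L}:\varphi_l(y\Phi)=0\text{ for all $l$ and all }y\in H_{i_l}\}.
\]
This imposes at most $\beta\nu(T')$ linear conditions, so $\dim K\ge r-\beta\nu(T)$. If $x\in R_{T'}$ and $\Phi\in K$, then $(x_i\Phi)_{i\in T'}$ lies in $R_{T'}$ by R2, and every functional of the basis vanishes on it. Thus
\begin{equation}\label{kill}
x_i\Phi=0\quad\text{for all }x\in R_{T'},\ i\in T',\ \Phi\in K .
\end{equation}

Let $Y=G^\perp\subseteq R_T$. It contains $R_{T'}=E_j^\perp$, so its projection $Y_j$ to $H_j$ has dimension $\dim E_j-\dim G$. Let $J$ be the set of $i\in T'$ with $E_i\cap E_j\not\subseteq G$. For $i\in T'\setminus J$,
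\[
Y\subseteq(E_i\cap E_j)^\perp=E_i^\perp+R_{T'} .
\]
So the $i$th component of any $x\in Y$ is also the $i$th component of an element of $R_{T'}$. By \eqref{kill}, it is killed by $K$. Hence, for $x\in Y$ and $\Phi\in K$,
\[
x_j\Phi=-\sum_{i\in T'}x_i\Phi=-\sum_{i\in J}x_i\Phi\in\sum_{i\in J}H_i .
\]
Since \eqref{iso} is injective, $\dim Y_j\cdot\dim K\le\beta|J|$.
\hfill$\blacksquare$

\textbf{Proof of Theorem~\ref{lb1}}:
Let $\nu=\nu(T)$, and delete the nodes of $T$ one at a time. The relation space never has dimension above $\nu$. By \eqref{contract}, \eqref{wdrop} and Lemma~\ref{key} with $G=0$, a deletion that lowers its dimension by $a$ lowers $w$ by at least $(r-\beta\nu)a/\beta$. The values $a$ add up to $\nu$, and the total decrease of $w$ is $w(T)\le r\beta$. This proves \eqref{quad}.

If $N\ge r+c$, then $\nu([N])\ge c\beta$ by \eqref{nulow}. A deletion lowers $\nu$ by at most $\beta$, so some $T$ has $c\beta\le\nu(T)<(c+1)\beta$. For this $T$, \eqref{quad} gives $rc\beta<r\beta^2+\beta^3(c+1)^2$, which is \eqref{approx}.
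\hfill$\blacksquare$

\textbf{Proof of Theorem~\ref{lb2}}:
Suppose not, and pass to a subfamily with $N=r+\beta$. By \eqref{nulow}, $\nu([N])\ge\beta^2$. If the inequality were strict, some $T$ would have $\beta^2<\nu(T)\le\beta^2+\beta$. Then \eqref{quad} would give $r\le\beta^3(\beta+1)^2$, which is false. So $\nu([N])=\beta^2$.

Write $E_i=E_i^{[N]}$ and $\rho=r-\beta^3$. Delete all nodes in any order. As in the previous proof, a deletion that lowers $\nu$ by $a$ lowers $w$ by at least $\rho a/\beta$. These lower bounds add up to $r\beta-\beta^4$, while $w([N])\le r\beta$. Therefore $w([N])\ge r\beta-\beta^4$, and at every step of every deletion order,
\begin{equation}\label{tight}
\text{$w$ decreases by at most }\rho a/\beta+\beta^4 .
\end{equation}

Call node $i$ \emph{full} if $\dim E_i=\beta$. Since
\[
\sum_i\dim E_i=w([N])+\beta^2\ge N\beta-\beta^4,
\]
at most $\beta^4$ nodes are not full. Call a one-dimensional subspace of $R_{[N]}^*$ a \emph{point}. Call a point \emph{heavy} if it lies in $E_i$ for at least $\rho/\beta-\beta^4$ nodes $i$.

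\emph{Step 1: If $j$ is full, then at least $\rho$ other nodes have $E_i\cap E_j\ne0$, and at most $\beta^4$ of them have $\dim(E_i\cap E_j)\ge2$.}
The first claim is Lemma~\ref{key} with $G=0$. Deleting $j$ first, \eqref{wdrop} and \eqref{tight} give $\sum_{i\ne j}\dim(E_i\cap E_j)\le\rho+\beta^4$. This implies the second claim.

\emph{Step 2: If $j$ and $j'$ are full and $P=E_j\cap E_{j'}$ is a point, then $P$ is heavy.}
Delete $j$ and then $j'$. The second deletion has $a=\beta-1$. Suppose that $i\ne j,j'$ and $E_i\cap E_{j'}\not\subseteq E_j$. Then the images of $E_i$ and $E_{j'}$ modulo $E_j$ meet nontrivially, so $i$ contributes to \eqref{wdrop} at the second deletion. By \eqref{tight}, there are at most $\rho(\beta-1)/\beta+\beta^4$ such nodes. By Step~1, at least $\rho-1$ nodes $i\ne j,j'$ have $E_i\cap E_{j'}\ne0$. So at least $\rho/\beta-\beta^4-1$ of them have $0\ne E_i\cap E_{j'}\subseteq E_j$, and hence $P\subseteq E_i$. Counting $j$ too, we see that $P$ is heavy.

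\emph{Step 3: If $j$ is full, then $E_j$ contains at least two heavy points.}
By Steps~1 and~2, for all but at most $2\beta^4$ of the other nodes with $E_i\cap E_j\ne0$, this intersection is a heavy point. As $\rho>2\beta^4$, there is a heavy point $P\subseteq E_j$. By Lemma~\ref{key} with $G=P$, at least $\rho(\beta-1)/\beta\ge\rho/2>2\beta^4$ other nodes have $E_i\cap E_j\not\subseteq P$. One of them gives a second heavy point.

\emph{Step 4: There are at most $4\beta^2$ heavy points.}
From $r\ge10\beta^8$ we have
\[
\rho/\beta-2\beta^4-1\ge N/(2\beta).
\]
So, by Step~1, a heavy point in $E_j$, with $j$ full, equals $E_i\cap E_j$ for at least $N/(2\beta)$ nodes $i$. Hence $E_j$ contains at most $2\beta$ heavy points. On the other hand, every heavy point lies in $E_i$ for at least $N/(2\beta)$ full nodes $i$. Counting incidences between heavy points and full nodes proves the claim.

By Step~4 there are fewer than $8\beta^4$ pairs of heavy points. There are at least $N-\beta^4>8\beta^4(\beta^4+1)$ full nodes. By Step~3 and the pigeonhole principle, the spaces $E_i$ of more than $\beta^4+1$ full nodes contain the same pair of points. Any two of these spaces meet in dimension at least $2$, which contradicts Step~1.
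\hfill$\blacksquare$

\end{document}
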